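\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Cluster lines and the valence of planar harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a complex-valued harmonic function in $\C$, with critical set $S$ and cluster set $C(f)$ at infinity. Neumann proved that $f(S)\cup C(f)$ divides the plane into regions of constant valence. For $f$ of finite valence, she found the change in valence across arcs not lying in $C(f)$. We treat the arcs in $C(f)$, and show that an arc of $C(f)$ separating two regions is always straight. If the partition is locally finite, then $C(f)$ is a locally finite union of complete lines, and each line has a multiplicity that governs the valence along its whole length. Every locally finite family of lines, with arbitrary multiplicities, occurs. The partition is finite only for polynomials. If the valence is bounded and the lines have finitely many directions, then they form finitely many arithmetic progressions. We also disprove Neumann's conjecture that the points of a nowhere dense cluster set are asymptotic values.
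\end{abstract}

\maketitle

\section{Introduction}

For an entire analytic function, the behavior at infinity is all or nothing. A nonconstant polynomial has no finite cluster value there, while a transcendental function has every finite cluster value. A complex-valued harmonic function $f$ in the plane can lie between these extremes. Its cluster set $C(f)$ then affects the valence $\Val(f,w)$, the number of distinct solutions of $f(z)=w$.

G.~Neumann \cite{N1} proved that $f(S)\cup C(f)$ partitions the plane into regions of constant valence, where $S$ is the zero set of the Jacobian. Using the local theory of A.~Lyzzaik \cite{L}, she also compared neighboring regions when $f$ has finite valence. If their common boundary arc does not lie in $C(f)$, then at suitable points $w$ of the arc
\[
\Val(f,\Omega_+)+\Val(f,\Omega_-)-2\Val(f,w)=0.
\]
O.~S\`ete and J.~Zur \cite{SZ} later expressed the valence through winding numbers of $f(S)$, for a class of harmonic mappings whose only singularities are poles. These results do not describe the arcs of $C(f)$, or the change in valence across them. For polynomial mappings of real space, Z.~Jelonek \cite{J} showed that the cluster set is covered by polynomial curves.

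We complete the partition theorem for functions harmonic in $\C$. An arc of $C(f)$ that separates two regions is always a straight segment (Corollary \ref{cor:arc}). Our main result, Theorem \ref{thm:main}, applies whenever the partition is locally finite. It says that $C(f)$ is then a locally finite union of \emph{complete} lines, so that no segment of $C(f)$ can end, even on another one. Each line $L$ has a positive integer multiplicity $m(L)$, and
\begin{equation}\label{eq:law}
\Val(f,\Omega_+)+\Val(f,\Omega_-)-2\Val(f,w)=m(L)
\end{equation}
for all but countably many points $w$ of any segment of $L$ separating two regions. The same number $m(L)$ serves for every pair of regions along $L$. The lines also determine the topological degree of $f$ up to an additive constant. No growth condition is imposed, and the valence need not be bounded.

This description is complete: every locally finite family of lines, with any multiplicities and any jumps permitted by Theorem \ref{thm:main}, comes from a function with a locally finite partition (Theorem \ref{thm:converse}). Bounded valence is much more restrictive. The partition is finite exactly when $f$ is a polynomial (Theorem \ref{thm:poly}). If the valence is bounded and the lines have finitely many directions, then they form finitely many arithmetic progressions (Theorem \ref{thm:ap}). We have not been able to derive this last conclusion from bounded valence alone, and we leave that as a conjecture.

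In a sequel \cite{N2}, Neumann conjectured that every point of $C(f)$ is an asymptotic value when $S$ and $C(f)$ are nowhere dense, and in particular when every value is taken finitely often. She proved this at $w$ when nearby there are finitely many uniformly locally arcwise connected regions, and $w$ is a regular value or has finite valence. Theorem \ref{thm:main} proves the conjecture for all locally finite partitions. Theorem \ref{thm:counter} shows that it is false in general, even for locally bounded valence.

Two of our tools are familiar. A jump in the boundary values of a bounded harmonic mapping produces a segment in its cluster set; this underlies the theory of harmonic step mappings \cite{SS,D}. Approximation theory was used to construct transcendental harmonic functions tending to infinity in \cite{BHN}. The device of altering one coordinate where the other is large is used by A.~Alarc\'on and F.~J.~L\'opez \cite{AL}.

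\section{Notation and background material}

Throughout, $f=u+iv$ is harmonic in $\C$ and $J_f\not\equiv0$. (If $J_f\equiv0$, the range is a point or a line \cite[Lemma 5.1]{N1}.) We write $\tilde u$ for a harmonic conjugate of $u$, and
\[
\begin{array}{rcl}
J_f&=&u_xv_y-u_yv_x=\nabla v\cdot\nabla\tilde u,\\
S&=&\{z:J_f(z)=0\},\\
C(f)&=&\{w\in\C: f(z_n)\to w\text{ for some }z_n\to\infty\},\\
X&=&f(S)\cup C(f),\\
\deg(f,w)&=&\sum_{f(z)=w}\operatorname{sgn}J_f(z)\qquad(w\notin X).
\end{array}
\]
A \emph{region} is a component of $\C\setminus X$, and a \emph{cell} is a component of $\C\setminus C(f)$. A point $w$ is an \emph{asymptotic value} if $f\to w$ along a path tending to $\infty$. We use the following facts.

\begin{enumerate}
\item The sets $C(f)$ and $X$ are closed, and $f(S)$ has area zero. The valence is finite and constant on each region \cite[Section 3]{N1}. Since $f$ is proper over each cell, the degree is constant on each cell.

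\item If $c$ is not a critical value of $u$, then $\{u=c\}$ is a disjoint union of analytic curves. By the maximum principle, each tends to $\infty$ in both directions. The function $\tilde u$ is strictly monotone on each. The sign of $J_f$ is that of the derivative of $v$ in the direction of increasing $\tilde u$.

\item Every line meets $f(S)$ in a countable set. Indeed, we may take the line to be $\re w=c$. Apart from a discrete set, $\{u=c\}$ is a countable union of analytic arcs, and $S$ meets such an arc at the critical points of $v$ along it. An analytic function on an arc has countably many critical values.

\item The set $Y$ of values that $f$ takes identically on some arc is countable. Such an arc lies in $S$, which is a countable union of points and analytic arcs, and the identity theorem applies on each of these.
\end{enumerate}

\begin{definition}
The partition is \emph{locally finite} if $X$ has empty interior and every disc meets only finitely many regions. The function $f$ is \emph{tame} in an open set $G$ of the image plane if, for every compact $K\subset G$,
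\begin{itemize}
\item[(T1)] $C(f)\cap K$ has finite length (one-dimensional Hausdorff measure);
\item[(T2)] $\Val(f,\cdot)$ is bounded on $K\setminus X$.
\end{itemize}
\end{definition}

Let $H=\{x+iy:x>0,\ 0<y<1\}$. The next statement is classical. It follows by subtracting the linear function and applying the Phragm\'en--Lindel\"of principle.

\begin{lemma}[Lindel\"of]\label{lem:lind}
Let $h$ be bounded and harmonic in $H$, and continuous up to the horizontal sides. Suppose that $h$ tends to $p$ along $y=0$ and to $q$ along $y=1$. Then
\[
h(x+iy)=(1-y)p+yq+o(1)\qquad(x\to\infty),
\]
uniformly in $y$. The gradient of the error tends to zero uniformly for $y$ in compact subsets of $(0,1)$.
\end{lemma}

We need the following form of Arakelyan's theorem \cite[Chapter IV]{G}.

\begin{theorem}[Arakelyan]\label{thm:arak}
Let $A\subset\C$ be closed, with $\widehat{\C}\setminus A$ connected and locally connected at $\infty$. Let $\Psi$ be continuous on $A$ and holomorphic in its interior. For every $\epsilon>0$ there is an entire function $E$ with $|E-\Psi|<\epsilon\exp(-|z|^{1/3})$ on $A$.
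\end{theorem}

Finally, a bounded subanalytic set has finitely many components. Also, the fibers of a real-analytic map on a closed disc have a bounded number of components. See \cite{BM} for both facts.

\section{Partitioning results for the cluster set}

\subsection{Locally finite partitions}

\begin{lemma}\label{lem:convex}
Every cell is convex.
\end{lemma}

\begin{proof}
Suppose that $[a,b]$ and $[b,c]$ miss $C(f)$. We show that $[a,c]$ does too; the lemma then follows by straightening polygonal paths. We may assume that $a,b,c$ are not collinear.

Prolong the two segments slightly beyond $a$ and $c$, still avoiding $C(f)$. They are now two sides of an open triangle $T$. Let $\ell$ be an affine function that vanishes on the third side and is positive in $T$. Choose $r$ so that $f$ omits the first two sides for $|z|\ge r$. Put $s=\ell\circ f$ on $f^{-1}(T)$ and $s=0$ elsewhere. Then $s$ is bounded, continuous and subharmonic for $|z|>r$.

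The level set $\{\ell\circ f=-1\}$ contains a curve $\gamma$ tending to $\infty$, and $s=0$ on $\gamma$. By the Phragm\'en--Lindel\"of principle, $s$ is at most a constant times the harmonic measure of $\{|z|=r\}$ in $\{|z|>r\}\setminus\gamma$. This harmonic measure tends to zero at $\infty$, which is a regular boundary point. Hence $s\to0$, and $T$ misses $C(f)$.
\end{proof}

\begin{lemma}\label{lem:tame}
If the partition is locally finite, then $f$ is tame in $\C$.
\end{lemma}

\begin{proof}
Condition (T2) is clear. A cell meeting an open disc contains a region meeting that disc, so each disc meets finitely many cells. Since $C(f)$ has empty interior, it is the union of the boundaries of the cells. The boundary of a convex set has finite length in every disc.
\end{proof}

\subsection{Preimages of segments and polygons}

Let $f$ be tame in a convex domain $G$. A compact segment $\sigma\subset G$, lying on a line $\{\ell=c\}$ with $\ell$ real linear, is \emph{good} if
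\begin{itemize}
\item $c$ is not a critical value of $\ell\circ f$;
\item $\sigma$ misses $Y$ and meets $C(f)$ in a finite set;
\item the endpoints of $\sigma$ are not in $X$.
\end{itemize}
An open convex polygon is \emph{good} if its sides are good. By (T1) and Eilenberg's inequality \cite[Theorem 7.7]{M}, almost every line in a given direction meets $C(f)\cap K$ in a finite set, for compact $K\subset G$. Moreover $X\cap G$ has area zero. So almost every small parallel displacement of the sides makes a given convex polygon with closure in $G$ good. In particular, every compact subset of $G$ lies in a good polygon.

\begin{lemma}\label{lem:segment}
If $\sigma$ is good, then $f^{-1}(\sigma)$ has finitely many components. Each is an arc, and $f$ has a limit along each end of such an arc that tends to $\infty$.
\end{lemma}

\begin{proof}
The components are closed subarcs of level curves of $\ell\circ f$. Along an end tending to $\infty$, the cluster set of $f$ is a connected subset of the finite set $\sigma\cap C(f)$. Thus it is a point.

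A finite endpoint of a component is a preimage of an endpoint of $\sigma$, and there are finitely many such preimages. Every other component is a whole level curve. Assign to it the limit $q\in\sigma\cap C(f)$ at one of its ends. Since $\sigma$ misses $Y$, the image of the curve contains an open interval of $\sigma$ with endpoint $q$.

Let $N$ bound the valence on $\sigma\setminus X$. If more than $2N$ curves were assigned to the same $q$, then $N+1$ of them would cover a common interval. This is impossible, because $\sigma\cap X$ is countable.
\end{proof}

\begin{lemma}\label{lem:tracts}
Let $W$ be a good polygon. Apart from a bounded set, $f^{-1}(W)$ is a finite union of disjoint domains, called \emph{tracts}, of the following kind. Each is the image of $H$ under a conformal map $\varphi$, with $\varphi(x+iy)\to\infty$ exactly when $x\to\infty$, and
\begin{equation}\label{eq:tract}
f(\varphi(x+iy))=(1-y)p+yq+o(1)
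\end{equation}
in the sense of Lemma \ref{lem:lind}, for some $p,q\in\partial W$. The set $C(f)\cap W$ is the union of the open segments $(p,q)$ with $p\ne q$.
\end{lemma}

\begin{proof}
The map $f$ is transverse to the sides of $W$, and is a local diffeomorphism over the vertices. By Lemma \ref{lem:segment}, $f^{-1}(\partial W)$ is therefore a finite union of disjoint simple curves, each either closed or tending to $\infty$ in both directions. The set $f^{-1}(W)$ borders each curve on exactly one side. Hence it has finitely many components. They are simply connected, by the maximum principle and the convexity of $W$.

Let $U$ be an unbounded component. Its boundary on the sphere consists of finitely many Jordan curves meeting only at $\infty$. By Carath\'eodory's theorem \cite[Chapter 2]{P}, a conformal map $\psi$ of the unit disc onto $U$ extends continuously to the closed disc. Each boundary curve is traversed once, so only finitely many points of the circle go to $\infty$.

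The bounded harmonic function $f\circ\psi$ is continuous on the closed disc except at these points. At each of them, its boundary values have one-sided limits by Lemma \ref{lem:segment}. A logarithm maps a small half-neighborhood of such a point onto $H$, and Lemma \ref{lem:lind} gives \eqref{eq:tract}.

The cluster set of $f$ in a tract is $[p,q]$. Since $C(f)\cap\partial W$ is finite, either $p=q$ or $(p,q)\subset W$. The last assertion follows.
\end{proof}

\subsection{Valence across a cluster line}

\begin{theorem}\label{thm:main}
Let $f$ be tame in a convex domain $G$; in particular, we may take $G=\C$ if the partition is locally finite. There is a family $(L_j)$ of oriented lines, with repetitions allowed, such that every compact subset of $G$ meets $L_j$ for only finitely many $j$, and the following hold.
\begin{enumerate}
\item[(i)] We have $C(f)\cap G=\bigcup_j L_j\cap G$. Every point of this set is an asymptotic value.

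\item[(ii)] Let $\chi_j$ be the indicator function of the half-plane to the left of $L_j$. For $w,w'\in G\setminus X$,
\[
\deg(f,w')-\deg(f,w)=\sum_j\bigl(\chi_j(w')-\chi_j(w)\bigr).
\]

\item[(iii)] Let $L$ occur $m(L)\ge1$ times in the family, orientation being ignored. Let $w\in(L\cap G)\setminus f(S)$ lie on no other line of the family. Then $\Val(f,w)$ is finite, and there are integers $a_\pm\ge0$ with $a_++a_-=m(L)$ and the following property. If $w_\pm\notin X$ lie on the normal to $L$ at $w$, on the two sides of $L$ and sufficiently close to $w$, then
\[
\Val(f,w_\pm)=\Val(f,w)+a_\pm+2k_\pm
\]
with integers $k_\pm\ge0$. If $(w,w_\pm]$ lies in a region, then $k_\pm=0$.
\end{enumerate}
\end{theorem}

Part (iii) omits only countably many points of $L\cap G$, and it contains \eqref{eq:law}.

\begin{proof}
\emph{(1) The lines.}
By Lemma \ref{lem:tracts}, $C(f)$ meets a good polygon $W$ in finitely many chords of $W$. If $W'\supset W$ is good, each of these chords is covered by the finitely many chords belonging to $W'$. It therefore lies in one of them. Exhausting $G$, we see that $C(f)\cap G$ is a locally finite union of sets $L\cap G$, with $L$ a line. Every point of a chord is an asymptotic value, by \eqref{eq:tract} with $y$ fixed.

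\smallskip
\emph{(2) Tails and multiplicities.}
Call $w\in L\cap G$ \emph{simple} if it lies on no other of these lines. After a rotation and translation of the image, assume that $L=\R$ and $w=0$. Choose a good polygon $W$ containing $0$, and a segment $I=[-i\epsilon,i\epsilon]\subset W$ meeting $C(f)$ only at $0$.

In a tract whose chord is not on $L$, or for which $p=q$, the function $f$ eventually omits $I$. In a tract whose chord is on $L$, \eqref{eq:tract} and the convergence of the gradient show that, for large $x$, the set $\{u\circ\varphi=0\}$ is the graph of a function of $x$. Along this graph $f\to0$. We call its image a \emph{tail} over $w$. The Cauchy--Riemann equations give
\begin{equation}\label{eq:conj}
\tilde u\circ\varphi=-(q-p)x+o(x)
\end{equation}
along the graph. Thus $f^{-1}(I)$ consists of a compact set and one tail for each tract with chord on $L$. Whether $q>p$ or $q<p$ can be read from the behavior of $\tilde u$ on the tail.

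List $L$ once for each such tract, oriented from $p$ to $q$. The description by tails shows that this list does not depend on $W$. It does not depend on $w$ either, since any two simple points lie in a common good polygon. This defines the family $(L_j)$ and proves (i).

\smallskip
\emph{(3) Counting preimages.}
Now let the simple point $w=0$ lie outside $f(S)$. Any finite set of its preimages persists for all nearby values. Hence $\Val(f,0)$ is finite, by (T2). After shortening the tails, we may assume that $v$ has no zero on them. Let $a_+$ be the number of tails on which $v>0$, and $a_-$ the number on which $v<0$. Then $a_++a_-=m(L)$.

Let $t\neq0$ be small, with $it\notin X$. The compact part of $f^{-1}(I)$ contains exactly one preimage of $it$ near each preimage of $0$, and no others. The signs of the Jacobian agree at corresponding points. A tail on which $v$ has the sign of $t$ contains an odd number of preimages of $it$, since $v$ passes from a fixed nonzero value to $0$. The other tails contain none. This gives the formula in (iii).

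If $(0,it]$ lies in a region, then $v$ has no critical point along a tail with value in $(0,t]$. Once $v$ reaches $t$, it therefore decreases in modulus and cannot return. So each contributing tail has exactly one preimage.

\smallskip
\emph{(4) The degree.}
Consider a tail with $q>p$. By \eqref{eq:conj}, $\tilde u$ increases as we travel inward from $\infty$. During this journey $v$ passes from $0$ to a nonzero value. If $v>0$, the tail contributes $+1$ to the degree just above $L$ and nothing below. If $v<0$, it contributes $-1$ just below $L$ and nothing above. In both cases the degree above exceeds the degree below by one. For $q<p$ the sign is reversed.

Thus each $L_j$ raises the degree by one when it is crossed from right to left. Any two points of $G\setminus X$ can be joined in $G$ by a path that crosses the lines only at simple points outside $f(S)$. Since the degree is constant on cells, (ii) follows.
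\end{proof}

The next corollary treats the arcs excluded from \cite[Theorem 6.7]{N1}. It assumes neither tameness nor finite valence.

\begin{corollary}\label{cor:arc}
Let a cross-cut $\beta$ divide a Jordan domain $V$ into two parts, contained in regions $\Omega_+$ and $\Omega_-$. If $\beta$ meets $C(f)$, then $\beta$ is a straight segment contained in $C(f)$. There is an integer $m\ge1$ such that, for all but countably many $w\in\beta$,
\[
\Val(f,w)\le\min_\pm\Val(f,\Omega_\pm),\qquad
\Val(f,\Omega_+)+\Val(f,\Omega_-)-2\Val(f,w)=m.
\]
\end{corollary}

\begin{proof}
A cell is convex, so it is the interior of its closure. If $\Omega_+$ and $\Omega_-$ lay in the same cell, that cell would contain $V$, and $\beta$ would miss $C(f)$. So they lie in different cells. The common boundary of two disjoint convex domains lies on a line, and here it lies in $C(f)$ as well.

Consequently $f$ is tame in each small disc centered on $\beta$. Theorem \ref{thm:main} applies there. The multiplicity is locally constant along $\beta$, hence constant.
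\end{proof}

\begin{example}
$f(z)=z+\re e^z$.

By \cite[Example 4.2]{N1}, the cluster lines are $\im w=(k+\frac12)\pi$. The valence is $1$ on each line, and it is $1$ and $2$ on the two sides. So $m(L)=1$. For $f(z)=2(\re z^3+iz)$ the cluster set is $\R$. The valence is $1$ on it and $2$ on both sides \cite[Example 4.3]{N1}, so $m(\R)=2$.
\end{example}

\begin{example}
Condition (T2) cannot be dropped.

By Theorem \ref{thm:arak}, there is a real harmonic function $u$ in $\C$ such that, as $z\to\infty$,
\[
u-x\to0\ \text{ on }\{y\le0\}\cup\{x\le-1\},\qquad
u\to0\ \text{ on }\Bigl\{x\ge0,\ y\ge\frac1{1+x}\Bigr\}.
\]
In the gap between these sets, a sequence tending to $\infty$ with $y$ bounded has $y\to0$. So $f=u+iy$ satisfies $i[0,\infty)\subset C(f)\subset\R\cup i[0,\infty)$. Its cluster set has locally finite length but is not a union of lines.
\end{example}

\section{Harmonic functions with prescribed cluster lines}

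Write $\zeta=\xi+i\eta$ and $P=\{\zeta:\eta\le|\xi|/10\}$. The following lemma inserts countably many prescribed pieces into a harmonic function, without creating cluster values elsewhere. The index set may also be finite.

\begin{lemma}\label{lem:glue}
For $j=1,2,\dots$, let $|\rho_j|=1$, $\delta_j>0$ and $b_j\ge0$, with $b_j\to\infty$. Let $g_j$ be the real part of a function continuous on $P$ and holomorphic in its interior. There are a harmonic function $f$ in $\C$, a locally finite family of disjoint closed sets $A_j$, and conformal maps $\varphi_j$ defined near $P$ that carry $P$ properly onto $A_j$, such that
\begin{enumerate}
\item[(a)] $\bigl|\rho_jf(\varphi_j(\zeta))-g_j(\zeta)-i(b_j+\eta)\bigr|<\delta_j(1+|\zeta|)^{-5}$ on $P$;
\item[(b)] $f(z)\to\infty$ as $z\to\infty$ outside $\bigcup_jA_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint narrow closed sectors with vertex $0$ (disjoint except for the vertex), such that $\re(\rho_jz)\ne0$ on the $j$th for $z\ne0$. Translate the interior of the $j$th sector outward along its axis. This gives a sector $\Delta_j$ with vertex $c_j$. The function $\zeta=2i+\kappa_j(z-c_j)^{p_j}$, with suitable constants $\kappa_j$ and $p_j>0$ independent of the translation, maps $\Delta_j$ onto $\C\setminus i[2,\infty)$. Let $\varphi_j$ be its inverse. Since $|z|\ge\max(|c_j|,|z-c_j|)$ on $\Delta_j$, we may take $|c_j|$ so large that on $\Delta_j$
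\[
|\re(\rho_jz)|\ge j,\qquad \exp(-|z|^{1/3})<\delta_j(1+|\zeta|)^{-5}.
\]
Let $A_j=\varphi_j(P)$ and $A_j'=\varphi_j(\{\eta\le1+|\xi|/5\})$.

The sets $\Delta_j\setminus A_j'$ and $(\operatorname{int}A_j')\setminus A_j$ are unbounded bands, and their complements satisfy the hypothesis of Theorem \ref{thm:arak}. Hence there are real harmonic functions $U_j,V_j$ in $\C$ with
\[
\begin{array}{ll}
V_j\approx0\ \text{ off }\Delta_j,&\quad V_j\approx b_j+\eta-\im(\rho_jz)\ \text{ on }A_j',\\[2pt]
U_j\approx0\ \text{ off }\operatorname{int}A_j',&\quad U_j\approx g_j-\re(\rho_jz)\ \text{ on }A_j.
\end{array}
\]
Here each error is less than $2^{-j-1}\exp(-|z|^{1/3})$. Put
\[
f(z)=z+\sum_j\overline{\rho_j}\,(U_j+iV_j).
\]
The series converges locally uniformly, and (a) holds.

For (b), there are three cases. Outside all the $\Delta_j$, we have $f=z+O(1)$. On $\Delta_j\setminus A_j'$, we have $\re(\rho_jf)=\re(\rho_jz)+O(1)$, which is large if either $j$ or $|z|$ is large. On $A_j'\setminus A_j$, we have $\im(\rho_jf)=b_j+\eta+O(1)$ with $\eta>|\xi|/10$, and the same conclusion holds. The $O(1)$ terms are uniform in $j$.
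\end{proof}

The error in (a) is harmonic. Its gradient is therefore $O(\delta_j(1+|\zeta|)^{-5})$ at points whose distance from $\partial P$ is at least $1/2$.

\begin{theorem}\label{thm:converse}
Let $(L_j)$ be any locally finite family of oriented lines, with repetitions allowed, and choose a side of each $L_j$. There is a harmonic function in $\C$, with a locally finite partition, whose family in Theorem \ref{thm:main} is $(L_j)$. Moreover, on each line $L$, the numbers $a_\pm$ count the indices $j$ with $L_j=L$ for which the corresponding side was chosen.
\end{theorem}

\begin{proof}
Choose $\rho_j$ so that $\rho_jL_j=\{\im w=b_j\}$ with $b_j\ge0$. If the family is infinite, then $b_j\to\infty$. Apply Lemma \ref{lem:glue} with $\delta_j=1$ and
\[
g_j(\zeta)=\tau_j\bigl(M_j+s_j\xi-\im\zeta^{5/2}\bigr),\qquad -\tfrac{3\pi}2<\arg\zeta<\tfrac\pi2,
\]
where the signs $s_j,\tau_j\in\{\pm1\}$ and the constants $M_j$ are specified below. For bounded $\eta$,
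\begin{equation}\label{eq:five}
\begin{aligned}
-\im\zeta^{5/2}&\sim|\xi|^{5/2}&&(\xi\to-\infty),\\
\im\zeta^{5/2}&=\tfrac52\xi^{3/2}\eta+O(\xi^{-1/2})&&(\xi\to+\infty).
\end{aligned}
\end{equation}
We may thus choose $M_j$ so large that $|g_j|>b_j+1$ for $-2b_j-1\le\eta\le-1$. Outside this strip $|b_j+\eta|\ge b_j-1$. Hence $|f|\ge b_j-2$ on $A_j$. In particular, the preimage of a disc meets only finitely many $A_j$.

Fix $j$ and omit the subscript. Suppose that $\zeta\to\infty$ in $P$ while $f(\varphi(\zeta))$ stays bounded. Then $\eta$ is bounded, and \eqref{eq:five} gives
\[
\xi\to+\infty,\qquad \eta=\tfrac25s\,\xi^{-1/2}+O(\xi^{-3/2}).
\]
So the image approaches $L$, from the side determined by $s$. At these points
\[
g_\xi=\tau\bigl(s-\tfrac{15}4\xi^{1/2}\eta+o(1)\bigr)=-\tfrac12\tau s+o(1),
\qquad g_\eta\sim-\tfrac52\tau\xi^{3/2}.
\]
By the gradient estimate for the error, the Jacobian of $f\circ\varphi$ tends to $-\tau s/2\neq0$.

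For each real $c$, the equation $\re(\rho f\circ\varphi)=c$ has, for large $\xi$, exactly one solution $\eta$ in a fixed interval about $0$. Thus $A_j$ supplies exactly one tail over each point of $L_j$. Along it, the conjugate of $\re(\rho f)$ is asymptotic to $\tau\xi^{5/2}$. By \eqref{eq:conj}, the sign $\tau$ determines the orientation. We choose $s_j$ and $\tau_j$ to give the required side and orientation.

Together with (b), this shows that $C(f)=\bigcup L_j$. It also shows that $S\cap f^{-1}(B)$ is compact for every closed disc $B$. Hence $X\cap B$ is subanalytic and has area zero, so it cuts $B$ into finitely many pieces.
\end{proof}

The same lemma disproves the conjecture of \cite{N2}, and shows that (T1) cannot be dropped from Theorem \ref{thm:main}.

\begin{theorem}\label{thm:counter}
There is a harmonic function $f$ in $\C$ whose valence is bounded on every disc, and for which $S$ and $C(f)$ are nowhere dense, such that $C(f)$ contains a line none of whose points is an asymptotic value.
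\end{theorem}

\begin{proof}
Let $\lambda=1+i\zeta$ and $\Phi=\log\lambda+\lambda^{-1/2}$, with principal branches. Then $|\im\Phi|<3$ on $P$. Put $\epsilon_j=\frac1{10}(j+1)^{-2}$, and apply Lemma \ref{lem:glue} with
\[
\rho_j=1,\qquad b_j=j,\qquad g_j=\frac1j+\epsilon_j\im\Phi.
\]
Take $\delta_j$ to be a sufficiently small fixed multiple of $\epsilon_j$. On $A_j$ we have $|u-1/j|<4\epsilon_j$. These intervals are disjoint, and the closure of each omits $0$.

\smallskip
\emph{(1) The cluster set.}
For bounded $\eta$, we have $\im\Phi\to\pm\pi/2$ as $\xi\to\pm\infty$. Using (b), we find that $C(f)$ consists of the vertical lines $\re w=1/j\pm\pi\epsilon_j/2$ and the imaginary axis. It is nowhere dense.

\smallskip
\emph{(2) Asymptotic values.}
A path tending to $\infty$ on which $f$ is bounded eventually lies in $\bigcup A_j$. Being connected, it eventually lies in a single $A_j$, where $u$ is bounded away from $0$. So no point of the imaginary axis is an asymptotic value.

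\smallskip
\emph{(3) The valence.}
With $\lambda=re^{i\theta}$,
\[
\partial_\xi\im\Phi=r^{-3/2}\bigl(r^{1/2}\cos\theta-\tfrac12\cos\tfrac{3\theta}2\bigr).
\]
This is at least $cr^{-3/2}$, with $c>0$, when $\eta\le0$. Indeed, then $r\ge1$, and $\cos\theta-\frac12\cos\frac{3\theta}2>0$ for $|\theta|\le\pi/2$. The same bound holds when $\eta$ is bounded and $|\xi|$ is large.

In $\{\eta\le-1\}$, and in the far parts of horizontal strips, the level curves of $v\circ\varphi_j$ are graphs over $\xi$ with slope $O(\delta_j(1+|\zeta|)^{-5})$. By the choice of $\delta_j$, the function $u\circ\varphi_j$ is strictly increasing along them. In particular $J_f\not\equiv0$, so $S$ is nowhere dense.

Now let $w$ range over a disc. For all large $j$, preimages of $w$ in $A_j$ have $\eta\le-2$, so each such $A_j$ contains at most one. At most one $A_j$ contains any, since the ranges of $u$ are disjoint. For each remaining $j$, there are at most two preimages in $A_j$ with $|\xi|$ large. All other preimages lie in a fixed closed disc.

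Thus every fiber is bounded. A bounded fiber is finite: otherwise $v$ would be constant on an arc of a level curve of $u$, and hence on the whole unbounded analytic curve continuing that arc. The uniform bound for the number of components of fibers \cite{BM} completes the proof.
\end{proof}

\section{Global valence and the spacing of the lines}

Theorem \ref{thm:converse} shows that local finiteness puts no restriction on the positions of the lines. A global bound for the valence does. We use the following observation.

\begin{lemma}\label{lem:long}
Suppose that $\Val(f,\cdot)\le N$ off $X$. Let the line $\{\re w=c\}$ meet $C(f)$ in a countable set, where $c$ is not a critical value of $u$. Then $v$ is unbounded on at most $2N$ of the curves forming $\{u=c\}$. The same holds with $u$ and $v$ interchanged.
\end{lemma}

\begin{proof}
The image of such a curve contains a half-line. More than $2N$ curves would include $N+1$ covering a common half-line, and this half-line contains points outside $X$.
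\end{proof}

\begin{theorem}\label{thm:poly}
The set $X$ has empty interior and divides the plane into finitely many regions if and only if $f$ is a harmonic polynomial. In that case $C(f)$ is empty or a single line.
\end{theorem}

\begin{proof}
Suppose that $X$ has empty interior and that there are finitely many regions. Then $f$ is tame, its valence is bounded off $X$, and $C(f)$ consists of finitely many lines. For almost every $c$, there is a good segment $\sigma$ on $\{\re w=c\}$ containing all points of $C(f)$ on that line.

By Lemma \ref{lem:segment}, finitely many of the curves forming $\{u=c\}$ meet $f^{-1}(\sigma)$. On each of the others $f$ has no finite cluster value, so $v$ is unbounded. By Lemma \ref{lem:long}, there are finitely many curves in all. The entire function $u+i\tilde u$ is injective on each, so it takes every value with real part $c$ finitely often. By Picard's theorem it is a polynomial. The same argument applies to $v$.

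Conversely, let $f$ be a polynomial. Then $X$ is semialgebraic, and it has empty interior by \cite[Corollary 5.11]{N1}. So there are finitely many regions.

Suppose also that $C(f)\neq\varnothing$. Write $u=\re F_1$ and $v=\re F_2$, with $F_1,F_2$ polynomials of maximal degree $n$. Their coefficients of $z^n$ are linearly dependent over $\R$, since otherwise $f\to\infty$. After a real linear change in the image, $\deg F_2<\deg F_1=n$. In the coordinate $t=F_1^{1/n}$ at infinity,
\[
F_2=\sum_{k=0}^{n-1}c_kt^k+o(1).
\]
If $t\to\infty$ with $u=\re t^n$ bounded, then along a subsequence $t=\omega r(1+O(r^{-n}))$, where $r\to+\infty$ and $\omega$ is fixed. Hence $v=\sum_k\re(c_k\omega^k)r^k+o(1)$. If $v$ is bounded, it tends to $\re c_0$. So $C(f)$ lies on one line, and equals it by Theorem \ref{thm:main}.
\end{proof}

An \emph{arithmetic progression of lines} is a family $\{\im(\rho w)=a+nb\}$, where $|\rho|=1$, the numbers $a,b$ are real, and $n$ runs through a finite or infinite interval of integers.

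\begin{theorem}\label{thm:ap}
Suppose that $f$ is tame in $\C$ and that $\Val(f,\cdot)\le N$ off $X$. If the lines of $C(f)$ have only finitely many directions, then $C(f)$ is a finite union of arithmetic progressions of lines.
\end{theorem}

\begin{proof}
Fix a simple point on each line. Each index $j$ in Theorem \ref{thm:main} corresponds to a tail $\gamma_j$ over the point chosen on $L_j$. For every sufficiently large good polygon, it also corresponds to the tract containing the far part of $\gamma_j$. We call $j$ an \emph{end}. Distinct tails are disjoint far out, so the ends are cyclically ordered.

For $j\ne k$, let $\Sigma(j,k)$ be the sector running counterclockwise from $\gamma_j$ to $\gamma_k$, cut off by a compact smooth arc. It is determined up to a bounded set. Finitely many nonoverlapping intervals of ends give sectors that may be taken disjoint. The far part of the tract of any other end lies inside $\Sigma(j,k)$ if that end is between $j$ and $k$, and outside otherwise. In particular, the finite cluster values of $f$ in $\Sigma(j,k)$ lie on the lines $L_i$ with $j\le i\le k$.

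\smallskip
\emph{(1) The direction changes only finitely often.}
Suppose that $L_j$ and $L_k$ are not parallel, and let $\Sigma=\Sigma(j,k)$. Let $d_\Sigma(w)$ be the sum of $\operatorname{sgn}J_f$ over the preimages of $w$ in $\Sigma$. This function is defined almost everywhere. It is locally constant off $C(f)$ and the closure of $f(\partial\Sigma)$, which is a compact null set.

Step (4) of the proof of Theorem \ref{thm:main} gives its jumps outside a large disc. Each end $i$ strictly between $j$ and $k$ contributes the jump of $\chi_i$. The curve $\gamma_j$ divides its tract in two, so $j$ contributes a unit jump along just one ray of $L_j$. The same is true of $k$. Let $Q$ be the convex wedge, with vertex $L_j\cap L_k$, determined by these two rays. Then
\begin{equation}\label{eq:wedge}
d_\Sigma=\pm\mathbf 1_Q+\sum_{j<i<k}\bigl(\chi_i-\chi_i(0)\bigr)+\text{constant}+e
\end{equation}
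almost everywhere, where $e$ is bounded and has compact support.

Let $\partial_1,\dots,\partial_n$ be the derivatives in the $n\ge2$ directions that occur. Choose a real linear function $\ell$ with $\partial_\nu\ell\ne0$ for all $\nu$. Choose a smooth function $\phi$, compactly supported in the unit disc and equal to $\ell^{\,n-2}$ near $0$. Put $\psi=\partial_1\cdots\partial_n\phi$. The integral of $\psi$ along any line in one of these directions is zero. So \eqref{eq:wedge} gives
\[
\lim_{t\to\infty}t^{-2}\int_\C d_\Sigma(w)\,\psi(w/t)\,dA(w)=\pm\int_{Q_0}\psi\,dA,
\]
where $Q_0$ is the translate of $Q$ with vertex $0$.

Integrate in the directions of the two sides of $Q_0$. The last integral is then a nonzero multiple of the value at $0$ of the other $n-2$ derivatives applied to $\phi$. It is therefore nonzero. There are finitely many possible wedges $Q_0$, so
\[
\liminf_{t\to\infty}t^{-2}\int_{|w|<t}|d_\Sigma|\,dA\ge c>0,
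\]
with $c$ depending only on the set of directions.

For disjoint sectors, $\sum|d_\Sigma|\le N$ almost everywhere. Hence at most $\pi N/c$ disjoint sectors can be bounded by nonparallel ends. It follows that the cyclically ordered set of ends splits into finitely many intervals, on each of which the direction is constant. Fix one of them. After a rotation, its lines are $\im w=b_i$.

\smallskip
\emph{(2) The transverse coordinate is bounded on all but finitely many pieces.}
Let $j<k$ belong to this interval, and suppose that $v$ is unbounded above in $\Sigma(j,k)$. It is bounded on the boundary of the sector. So, for almost every large $c$, the sector contains a whole curve of $\{v=c\}$. If $c$ is none of the $b_i$, then $f$ has no finite cluster value on this curve, and $u$ is unbounded on it. By Lemma \ref{lem:long}, there are at most $2N$ disjoint sectors of this kind. The same holds for sectors in which $v$ is unbounded below.

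Call $j$ and $k$ equivalent if they are equal or if $v$ is bounded in the sector between them. The equivalence classes are intervals, and there are at most $4N+1$ of them.

\smallskip
\emph{(3) Each class is an arithmetic progression.}
Let $j<k$ be equivalent. The heights $b_i$ with $j\le i\le k$ are bounded, so there are finitely many ends between $j$ and $k$. Choose $c$ so that the points $c+ib_i$ are simple. Replace each $\gamma_i$ by the tail over $c+ib_i$ in the same tract. The function $v$ remains bounded in $\Sigma(j,k)$. By Lemma \ref{lem:tracts}, the set $\{u=c\}$ far out in the closed sector consists of these tails alone.

Put $F=u-c+i\tilde u$. By \eqref{eq:conj}, $|F|$ increases to $\infty$ along each tail. So $F$ has no zeros far out in the sector, and we may choose a continuous branch $\theta=\arg F$ there. It is constant on each tail, and $\cos\theta\ne0$ between the tails. By the Cauchy--Riemann equations, $\theta$ increases as a tail is crossed counterclockwise. Consequently $\theta$ is bounded, and its values $\theta_i$ on consecutive tails increase by exactly $\pi$.

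Choose $\mu\in\R$ with $b_j-\mu\theta_j=b_k-\mu\theta_k$. The bounded harmonic function $v-\mu\theta$ has the same limit along the two sides of the sector. Map the far part of the sector conformally onto $H$. By Lemma \ref{lem:lind}, $v-\mu\theta$ has that limit along every $\gamma_i$. Thus consecutive heights differ by $\mu\pi$. This holds on every finite stretch of the class, so the whole class is an arithmetic progression.
\end{proof}

\begin{example}
The lines $\im w=n^2$, $n=1,2,\dots$.

By Theorem \ref{thm:converse}, their union is the cluster set of a harmonic function with a locally finite partition. By Theorem \ref{thm:ap}, it is not the cluster set of any harmonic function of bounded valence.
\end{example}

Theorem \ref{thm:ap} assumes (T1) and that there are finitely many directions. We do not know whether either assumption is needed.

\bigskip
\noindent\textbf{Conjecture:}
\textit{If $f$ is harmonic in $\C$ and has bounded valence, then $C(f)$ is a finite union of arithmetic progressions of lines.}

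\end{document}
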